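\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\oo}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\title{\bf\Large A short proof of Li's formula for the energy functionals $E_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the difference $E_k-E_{k-1}$ of two consecutive Chen-Tian functionals directly from their definition. H. Li's formula for the functionals $E_k$ then follows from the binomial theorem. We also shorten the proof of his lower bound for $E_k$, and recover the relation between the Chen-Tian invariants and the Futaki invariant.
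\end{abstract}

\section{Introduction}

The functionals $E_0,\dots,E_n$ come from the work of Chen-Tian \cite{CT} on the K\"ahler-Ricci flow, and $E_0$ is Mabuchi's $K$-energy \cite{Mab}. In the canonical class of a Fano manifold they are closely related to one another. Bando-Mabuchi \cite{BM} had already compared the functional now called $E_n$ with $E_0$. Song-Weinkove \cite{SW} described $E_k$ by a Deligne pairing and studied its lower bounds, and Pali \cite{Pali} expressed $E_1-2E_0$ through the Ricci potential.

H. Li \cite{Li} extended Pali's identity to every $k$. His proof expands an alternating sum of the $E_i$ by means of three polynomial identities and a telescoping chain of integrations by parts. Rubinstein \cite[Proposition 2.6]{Ru} later proved an equivalent formula, which generalizes that of Bando-Mabuchi. He starts from the expression for the first variation of $E_k$ and gives the proof in an appendix. The purpose of this note is to give a shorter argument, which uses only the definitions and Stokes' theorem.\\

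We first fix the notation. Throughout, $M$ is a compact connected K\"ahler manifold of dimension $n$ with $c_1(M)>0$, the form $\oo\in 2\pi c_1(M)$ is K\"ahler, and $V=\int_M\oo^n$. The Ricci potential $h_\oo$ is determined by $Ric_\oo-\oo=\pbp h_\oo$ and $\int_M e^{h_\oo}\oo^n=V$. Let $\cP(M,\oo)$ be the set of smooth real functions $\vp$ with $\oo_\vp=\oo+\pbp\vp>0$, and let $Ric_\vp$ be the Ricci form of $\oo_\vp$. Given $\vp\in\cP(M,\oo)$, fix a smooth path $\vp_t$ in $\cP(M,\oo)$ with $\vp_0=0$ and $\vp_1=\vp$, and write $\oo_t=\oo_{\vp_t}$. For $0\le k\le n$ the Chen-Tian functional is $E_k=E_k^0-J_k$, where
\begin{align*}
E_k^0(\vp)&=\frac1V\int_M\Big(\log\frac{\oo_\vp^n}{\oo^n}-h_\oo\Big)\Big(\sum_{i=0}^k Ric_\vp^i\wedge\oo^{k-i}\Big)\wedge\oo_\vp^{n-k}
+\frac1V\sum_{i=0}^k\int_M h_\oo\,Ric_\oo^i\wedge\oo^{n-i},\\
J_k(\vp)&=-\frac{n-k}V\int_0^1\!\!\int_M\dot\vp_t\,\big(\oo_t^n-\oo^{k+1}\wedge\oo_t^{n-k-1}\big)\,dt.
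\end{align*}
Here and below, a term with the factor $n-k$ is read as zero when $k=n$. The statement to be proved is the main theorem of \cite{Li}.

\begin{theo}[Li]\label{theo1}
Let $\vp\in\cP(M,\oo)$ and $u=\log\frac{\oo_\vp^n}{\oo^n}+\vp-h_\oo$. If $1\le k\le n$, then
$$\sum_{i=0}^k(-1)^i\binom{k+1}{i+1}E_i(\vp)=\frac1V\int_M u\,(\pbp u)^k\wedge\oo_\vp^{n-k}+\frac1V\int_M h_\oo(-\pbp h_\oo)^k\wedge\oo^{n-k}.$$
\end{theo}

\begin{rem}
The idea is to subtract $E_{k-1}$ from $E_k$ before doing anything else. The sums in $E_k^0$ then collapse, and no polynomial identity beyond the binomial theorem is needed. The resulting formula, Lemma \ref{key}, is not new in content. Up to its known case $k=0$ it is \cite[Corollary 2.3(2)]{Li}, which Li deduces from Theorem \ref{theo1} by two inductions, and it can also be read off from \cite[Lemma 2.3 and Proposition 2.6]{Ru}. Our contribution is a direct proof of it, which allows the order of deduction to be reversed. The first variation of $E_k$, on which \cite{Ru} and the Deligne pairing description in \cite{SW} rely, is not used.
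\end{rem}

The same lemma leads to the lower bound in \cite[Theorem 1.3]{Li}.

\begin{theo}[Li]\label{theo2}
Suppose that $2\le k\le n$ and $Ric_\vp\ge-\frac2{k-1}\oo_\vp$. Then $E_k(\vp)\ge(k+1)E_0(\vp)+c_k$, with
\begin{equation}\label{ck}
c_k=\frac1V\sum_{l=1}^k\binom{k+1}{l+1}\int_M h_\oo(\pbp h_\oo)^l\wedge\oo^{n-l}.
\end{equation}
\end{theo}

\begin{rem}
The substitution $l=k-i$ identifies \eqref{ck} with the constant in \cite{Li}. The proof there depends on the positivity of the Taylor coefficients of a polynomial, which is checked by a long case analysis. In the appendix we obtain it in a few lines from a generating function.
\end{rem}

The last application concerns the holomorphic invariants $\cF_k$ of Chen-Tian, whose definition is recalled in Section \ref{sec:inv}.

\begin{theo}[Maschler, Liu]\label{theo3}
If $X$ is a holomorphic vector field and $0\le k\le n$, then $\cF_k(X,\oo)=(k+1)\cF_0(X,\oo)$.
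\end{theo}

\begin{rem}
This is due to Maschler \cite{Mas} and Liu \cite{Liu}, and it is reproved in \cite{Li}. Our deduction follows an observation made in \cite{Ru} after Proposition 2.6.
\end{rem}

\section{A difference formula for $E_k$}

This section contains the whole proof of Theorem \ref{theo1}, followed by a corollary needed for the applications. Put $f=\log\frac{\oo_\vp^n}{\oo^n}-h_\oo$, so that $u=f+\vp$ and
$$\pbp f=\oo-Ric_\vp,\qquad \pbp u=\oo_\vp-Ric_\vp.$$
By Stokes' theorem, $\int_M v\,\pbp w\wedge\Theta=\int_M w\,\pbp v\wedge\Theta$ for smooth functions $v,w$ and a closed $(n-1,n-1)$-form $\Theta$. We set $E_{-1}^0=J_{-1}=E_{-1}=0$, which is also what the defining formulas give for $k=-1$.

\begin{lem}\label{key}
Let $A=\int_0^1\!\int_M\dot\vp_t\,\oo_t^n\,dt$. For $0\le k\le n$,
\begin{equation}\label{diff}
V(E_k-E_{k-1})=\int_M u\,Ric_\vp^k\wedge\oo_\vp^{n-k}+\int_M h_\oo\,Ric_\oo^k\wedge\oo^{n-k}-A.
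\end{equation}
\end{lem}

\begin{proof}
Write $b_k=\int_M h_\oo\,Ric_\oo^k\wedge\oo^{n-k}$ and $S_k=\sum_{i=0}^kRic_\vp^i\wedge\oo^{k-i}$, with $S_{-1}=0$. Then $S_k=Ric_\vp^k+\oo\wedge S_{k-1}$ and $\pbp f\wedge S_{k-1}=\oo^k-Ric_\vp^k$. Moving $\pbp$ from $\vp$ to $f$, we get
\begin{align}
V(E_k^0-E_{k-1}^0)&=\int_M f\,\big(Ric_\vp^k-\pbp\vp\wedge S_{k-1}\big)\wedge\oo_\vp^{n-k}+b_k\nonumber\\
&=\int_M(f+\vp)\,Ric_\vp^k\wedge\oo_\vp^{n-k}-\int_M\vp\,\oo^k\wedge\oo_\vp^{n-k}+b_k.\label{dE}
\end{align}
Next, moving $\pbp$ from $\dot\vp_t$ to $\vp_t$ and using $\pbp\vp_t=\oo_t-\oo$, we get
$$\frac d{dt}\int_M\vp_t\,\oo^k\wedge\oo_t^{n-k}=\int_M\dot\vp_t\,\big((n-k+1)\,\oo^k\wedge\oo_t^{n-k}-(n-k)\,\oo^{k+1}\wedge\oo_t^{n-k-1}\big).$$
By the definition of $J_k$, the integral of the right hand side over $[0,1]$ is $A-V(J_k-J_{k-1})$. Hence
\begin{equation}\label{dJ}
V(J_k-J_{k-1})=A-\int_M\vp\,\oo^k\wedge\oo_\vp^{n-k}.
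\end{equation}
Subtracting \eqref{dJ} from \eqref{dE} gives \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
By Pascal's rule, Lemma \ref{key} and the binomial theorem,
\begin{align*}
V\sum_{i=0}^k(-1)^i\binom{k+1}{i+1}E_i&=V\sum_{i=0}^k(-1)^i\binom ki(E_i-E_{i-1})\\
&=\int_M u\,(\oo_\vp-Ric_\vp)^k\wedge\oo_\vp^{n-k}+\int_M h_\oo(\oo-Ric_\oo)^k\wedge\oo^{n-k}-(1-1)^kA.
\end{align*}
The last term vanishes because $k\ge1$. Since $\oo_\vp-Ric_\vp=\pbp u$ and $\oo-Ric_\oo=-\pbp h_\oo$, this is the desired formula.
\end{proof}

\begin{rem}
The proof does not assume that $J_k$ is independent of the path. It recovers this fact: since $J_{-1}=J_n=0$, summing \eqref{dJ} over $0\le k\le n$ gives the familiar expression $(n+1)A=\sum_{k=0}^n\int_M\vp\,\oo^k\wedge\oo_\vp^{n-k}$, and then \eqref{dJ} determines every $J_k$. Closed formulas for $J_k$ are well known; see \cite[Proposition 4.4]{CT} and \cite[Lemma 2.2]{Ru}.
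\end{rem}

Summing the differences without signs gives the following formula, which appears in \cite[Section 3.1]{Li} and \cite[Proposition 2.6]{Ru}.

\begin{cor}\label{cor}
For $1\le k\le n$ we have $E_k-(k+1)E_0=Q_k+c_k$, where $c_k$ is given by \eqref{ck} and
$$Q_k(\vp)=\frac1V\int_M\sqrt{-1}\partial u\wedge\bar\partial u\wedge\sum_{l=0}^{k-1}(k-l)\,Ric_\vp^l\wedge\oo_\vp^{n-1-l}.$$
\end{cor}

\begin{proof}
The left hand side equals $\sum_{j=1}^k(E_j-E_{j-1}-E_0)$. By Lemma \ref{key}, this is
$$\frac1V\sum_{j=1}^k\int_M u\,(Ric_\vp^j-\oo_\vp^j)\wedge\oo_\vp^{n-j}+\frac1V\sum_{j=1}^k\int_M h_\oo(Ric_\oo^j-\oo^j)\wedge\oo^{n-j}.$$
In the first sum, substitute $Ric_\vp^j-\oo_\vp^j=-\pbp u\wedge\sum_{l=0}^{j-1}Ric_\vp^l\wedge\oo_\vp^{j-1-l}$ and integrate by parts. Each index $l$ occurs for $k-l$ values of $j$, so the result is $Q_k$. In the second sum, expand $Ric_\oo^j=(\oo+\pbp h_\oo)^j$ and use $\sum_{j=l}^k\binom jl=\binom{k+1}{l+1}$. The result is $c_k$.
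\end{proof}

\section{Applications of the difference formula}

Theorems \ref{theo2} and \ref{theo3} express two properties of $Q_k$: its sign and its invariance under automorphisms.

\subsection{On the lower bound}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $a=\frac2{k-1}$ and $\alpha=Ric_\vp+a\,\oo_\vp$, so that $\alpha\ge0$. Lemma \ref{poly} with $m=k-1$ provides numbers $p_i\ge0$ such that $\sum_{l=0}^{k-1}(k-l)x^l=\sum_{i=0}^{k-1}p_i(x+a)^i$. Therefore
$$Q_k(\vp)=\frac1V\sum_{i=0}^{k-1}p_i\int_M\sqrt{-1}\partial u\wedge\bar\partial u\wedge\alpha^i\wedge\oo_\vp^{n-1-i}.$$
Each integrand is a product of semipositive $(1,1)$-forms. Thus $Q_k(\vp)\ge0$, and Corollary \ref{cor} completes the proof.
\end{proof}

\subsection{On the holomorphic invariants}\label{sec:inv}

For a holomorphic vector field $X$, choose a function $\theta_X$ with $i_X\oo=\sqrt{-1}\bar\partial\theta_X$. Let $\Delta$ be the complex Laplacian of $\oo$.

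\begin{defi}[\cite{CT}]
The $k$-th Chen-Tian invariant is
$$\cF_k(X,\oo)=(k+1)\int_M\Delta\theta_X\,Ric_\oo^k\wedge\oo^{n-k}+(n-k)\int_M\theta_X\big(\oo^n-Ric_\oo^{k+1}\wedge\oo^{n-k-1}\big).$$
\end{defi}

This expression is unchanged when a constant is added to $\theta_X$, and it is complex linear in $X$. We quote one result of Chen-Tian, which is used only in this subsection.

\begin{prop}[{\cite[Section 5]{CT}}]\label{CTprop}
If $\Phi_t$ is the flow of $Re(X)$ and $\Phi_t^*\oo=\oo+\pbp\psi_t$, then $\frac d{dt}E_k(\psi_t)=\frac1VRe\,\cF_k(X,\oo)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo3}]
We may assume $k\ge1$. The function $u$ associated with $\psi_t$ satisfies $\pbp u=\Phi_t^*(\oo-Ric_\oo)$, so it differs from $-\Phi_t^*h_\oo$ by a constant. Hence the integrand of $Q_k(\psi_t)$ is the pull-back by $\Phi_t$ of the integrand of $Q_k(0)$, and $Q_k(\psi_t)$ does not depend on $t$. Corollary \ref{cor} and Proposition \ref{CTprop} now give $Re\,\cF_k(X,\oo)=(k+1)Re\,\cF_0(X,\oo)$. Replacing $X$ by $\sqrt{-1}X$ gives the equality of the imaginary parts.
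\end{proof}

\appendix
\section{A positivity lemma}

The statement below is equivalent to \cite[Lemma A.1]{Li}. We prove it by the classical device of taking the logarithm of a generating function, as in Newton's identities.

\begin{lem}\label{poly}
Let $m\ge1$, $a=\frac2m$ and $P(x)=\sum_{l=0}^m(m+1-l)x^l$. If $P(y-a)=\sum_{i=0}^mp_iy^i$, then every $p_i$ is nonnegative.
\end{lem}

\begin{proof}
The polynomial $P(x)$ is the coefficient of $z^m$ in the formal series $(1-z)^{-2}(1-xz)^{-1}$. For $x=y-a$ we have $(1-xz)^{-1}=\sum_{i\ge0}y^iz^i(1+az)^{-i-1}$. So $p_i$ is the coefficient of $z^{m-i}$ in
$$\frac1{(1-z)^2(1+az)^{i+1}}=\exp\Big(\sum_{j\ge1}\frac{2+(i+1)(-a)^j}{j}\,z^j\Big).$$
Only the terms with $1\le j\le m-i$ affect this coefficient. For such $j$ we have $i+1\le m$. We also have $a^j\le a$, because $a\le1$ when $m\ge2$, and $j=1$ when $m=1$. Hence $(i+1)a^j\le ma=2$. All the relevant coefficients in the exponent are thus nonnegative, and so is $p_i$.
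\end{proof}

\end{document}
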